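# The shortest identities of triangular tropical matrices have almost linear length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the shortest nontrivial semigroup identity of the $n\times n$ upper triangular tropical matrices has length $n\exp(\Theta(\sqrt{\log n}))$. The previously known upper bounds were exponential. It follows that the plactic monoid of rank $n$ satisfies an identity of length $n^{2+o(1)}$. We also lower the bound for all $n\times n$ tropical matrices from $\exp(O(n^2))$ to $\exp(O(n^2/\log n))$.

## 1. Introduction

Let $\mathbb T=(\mathbb R\cup\{-\infty\},\max,+)$. Let $M_n$ be the monoid of $n\times n$ matrices over $\mathbb T$, and $U_n$ its upper triangular submonoid. An identity $u=v$ is *nontrivial* if the words $u,v$ differ. Its *length* is $\max(|u|,|v|)$. Let $\lambda(n)$ be the least length of a nontrivial identity of $U_n$, over any alphabet.

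### Previous results

- Izhakian [I] proved that $\lambda(n)$ is finite, and stated the bound $8nF_{n-1}+2$ in terms of Fibonacci numbers (see also the erratum). Other identities were found by Okniński [O], Taylor [T] and Cain et al. [C]. To my knowledge, all known general upper bounds are exponential in $n$, and the known lower bounds are linear.
- The values $\lambda(2)=10$ and $\lambda(3)=22$ are known; see Johnson and Tran [JT].
- Izhakian and Merlet [IM] proved that $M_n$ satisfies a nontrivial identity of length $e^{Cn^2+o(n^2)}$, with $C\le\frac12+\log 2$.
- Johnson and Kambites [JK] proved that the plactic monoid of rank $n$ satisfies all identities of $U_{\lfloor n^2/4\rfloor+1}$, and that all its identities hold in $U_n$. Aird [A] found plactic identities of length $O(2^nn^2)$. Cain et al. [C] showed that nontrivial plactic identities have length greater than $n$.

### New results

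**Theorem 1.** For every $n\ge2$ there is an explicit word $Z$ in the letters $x,y$ such that
$$Z\,x\,Z\,Z=Z\,Z\,x\,Z,\qquad\text{with } x=ab,\ y=ba,$$
is a nontrivial identity of $U_n$ of length
$$O\!\left(n\sqrt{\log n}\;2^{\sqrt{2\log_2 n}}\right).$$

**Theorem 2.** There is $c>0$ such that $\lambda(n)\ge n\exp(c\sqrt{\log n})$ for all large $n$.

Together these give
$$\lambda(n)=n\exp\big(\Theta(\sqrt{\log n})\big).$$
The constant in the exponent is not determined here. The results of [JK] quoted above immediately give the following.

**Corollary.** For large $n$, the shortest nontrivial identity of the plactic monoid of rank $n$ has length between $n\exp(c\sqrt{\log n})$ and $n^2\exp(O(\sqrt{\log n}))$.

Let $s(k)$ be the least length of a nontrivial two-letter semigroup identity of the symmetric group $S_k$ whose sides have equal length. Xu and Regan [XR, Theorem 1.2] proved that $s(k)\le\exp(O(k/\log k))$.

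**Theorem 3.** The monoid $M_n$ satisfies a nontrivial identity of length at most
$$n^{O(n)}\prod_{k=2}^n s(k)\le\exp\big(O(n^2/\log n)\big).$$

The proofs of Theorems 1 and 2 are self-contained. Theorem 3 uses two facts from [IM], stated in Section 4.

We use the usual description of matrix products by walks. If matrices are assigned to the letters of a word $w$, the $(i,j)$ entry of its value is the maximum weight of a walk from $i$ to $j$ labelled $w$. A step from $p$ to $q$ has as its weight the $(p,q)$ entry of the matrix assigned to its label. A *factor* of a word is a block of consecutive letters.

## 2. The upper bound

As in [I], we substitute $x=ab$, $y=ba$ and move loops along a walk. Moving whole periods of loops also appears in [A]. The new ingredient is the following deletion relation, together with a recursive construction of short words satisfying it.

Write $w\to_K z$ if, whenever fewer than $K$ positions of $w$ are marked, $z$ can be obtained from $w$ by deleting unmarked positions only. This relation is transitive, and $w\to_Kz$ implies $fwg\to_Kfzg$. Also,
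$$\text{if $P$ ends with $x^K$, then } Px^r\to_K P\text{ for all } r\ge0, \tag{1}$$
because the final $x^{K+r}$ contains at least $r$ unmarked positions.

**Lemma 4.** Suppose that $Z^2\to_nZ$ and that $Z$ ends with $x^n$. If $X,Y\in U_n$ have the same diagonal, then $ZxZZ$ and $ZZxZ$ have the same value at $x=X$, $y=Y$.

*Proof.* Let $w$ be either word and let $w'$ be the other. By (1) and the hypothesis, $w\to_nZ$.

Take a walk of finite weight labelled $w$, and mark its non-loop steps. By triangularity there are at most $n-1$ of them. We can therefore delete $g=|w|-|Z|$ loops and obtain a walk labelled $Z$ that visits the same vertices.

Let $h$ be a visited vertex of greatest loop weight. Splitting the shortened walk at a visit to $h$ gives a factorization $Z=z_1z_2$. The word $w'$ begins and ends with $Z$ and has length $|Z|+g$. Hence $w'=z_1fz_2$ with $|f|=g$.

Insert $g$ loops at $h$, labelled $f$. Loop weights do not depend on labels, so the resulting walk, labelled $w'$, weighs at least as much as the original. Thus $w(X,Y)\le w'(X,Y)$ entrywise. The reverse inequality follows by symmetry. ∎

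**Lemma 5.** Let $d\ge1$. Suppose that $P^2\to_KP$ and that $P$ ends with $x^{dK}$. Then, for every $r\ge0$, the word $Z=P^{2d}x^r$ satisfies $Z^2\to_{dK}Z$.

*Proof.* For $m>2d$, the word $P^m$ contains $d$ disjoint blocks $P^2$. If there are fewer than $dK$ marks, one of these blocks has fewer than $K$. Hence $P^m\to_{dK}P^{m-1}$. Using (1) first, we get
$$Z^2=P^{2d}x^rP^{2d}x^r\to_{dK}P^{4d}x^r\to_{dK}P^{2d}x^r.\qquad∎$$

**Proof of Theorem 1.** Put $K_i=2^{i(i+1)/2}$, so that $K_0=1$ and $K_i=2^iK_{i-1}$. Define
$$P_0=yx^2,\qquad P_i=P_{i-1}^{\,2^{i+1}}\,x^{K_{i+1}}.$$
Each $P_i$ ends with $x^{K_{i+1}}$, and trivially $P_0^2\to_1P_0$. Lemma 5 with $d=2^i$ gives $P_i^2\to_{K_i}P_i$ by induction. Another induction gives
$$|P_i|=(2i+3)2^iK_i.$$

Choose $i$ with $K_i\le n<K_{i+1}$, and set
$$d=\lceil n/K_i\rceil,\qquad Z=P_i^{2d}x^n.$$
Since $n\le dK_i\le\min(2n,K_{i+1})$, Lemma 5 gives $Z^2\to_nZ$. For $A,B\in U_n$, the products $AB$ and $BA$ have the same diagonal. So the identity holds by Lemma 4. It is nontrivial because $Z$ begins with $y$.

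Its length is $6|Z|+2$, where $|Z|\le4n(2i+3)2^i+n$ and $i\le\sqrt{2\log_2n}$. ∎

## 3. The lower bound

Triangular matrices can single out certain sets of positions in a word, which we call extreme. We show that a very short identity would contain a window in which every small pattern of a suitable kind is frequent. We then construct progressively rarer patterns and reach a contradiction.

### 3.1 Extreme sets and markers

For words $w$ and $\mathbf a=a_1\cdots a_s$, let $O_w(\mathbf a)\subset\mathbb R^s$ be the set of tuples $p_1<\dots<p_s$ with $w_{p_i}=a_i$ for all $i$. We identify sets of positions with increasing tuples.

A set $S$ of positions reading $\mathbf a$ is *extreme* if it is the unique minimizer of some linear functional on $O_w(\mathbf a)$. Equivalently, it is a vertex of the convex hull of $O_w(\mathbf a)$. The empty set is extreme. A *gap* of $S$ is a maximal interval of positions disjoint from $S$. We write $w[I]$ for the factor on an interval $I$, keeping the numbering of its positions.

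The next lemma is a special case of the polyhedral criterion of [DJK] and [JT].

**Lemma 6.** If $u=v$ holds in $U_{k+1}$, then $|u|=|v|$, the words have the same extreme sets of size at most $k$, and they agree on each such set.

*Proof.* Substituting a scalar matrix gives $|u|=|v|=:L$.

Fix $\mathbf a$ of length $s\le k$ and reals $d_0,\dots,d_k$. Assign to each letter $e$ the matrix, indexed by $0,\dots,k$, with diagonal $(d_i)$ and with entry $0$ at $(i-1,i)$ whenever $e=a_i$. All other entries are $-\infty$. For $w\in\{u,v\}$, the $(0,s)$ entry of the value of $w$ is
$$\max_{p\in O_w(\mathbf a)}\ \sum_{i=0}^s d_i(p_{i+1}-p_i-1),\qquad p_0=0,\quad p_{s+1}=L+1.$$
Up to a constant, the sum is $\sum_{i=1}^s(d_{i-1}-d_i)p_i$, which is an arbitrary linear functional. So $O_u(\mathbf a)$ and $O_v(\mathbf a)$ have the same convex hull, and therefore the same vertices. ∎

On a finite set, minimizing several linear functionals in succession is equivalent to minimizing a single one. We use this repeatedly.

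**Lemma 7.** If $S$ is extreme in $w$, $I$ is a gap of $S$, and $T$ is extreme in $w[I]$, then $S\cup T$ is extreme in $w$.

*Proof.* First minimize the functional for $S$ on the corresponding coordinates. This fixes those coordinates and confines the others to $I$. Then minimize the functional for $T$. ∎

Let $Q$ be a nonempty set of positions of $w$ reading $\mathbf a$. A *copy* of $Q$ is a translate of $Q$ in $w$ that also reads $\mathbf a$. The *span* of a copy is the smallest interval containing it. Copies are called *disjoint* if their spans are disjoint.

We call $Q$ a *marker* if its copies are exactly the minimizers of some linear functional on $O_w(\mathbf a)$. Markers have three properties.

**(M1)** A singleton is a marker. Adding to a marker a position adjacent to one of its elements gives a marker. In particular, every interval is a marker.

Indeed, minimize the old functional first, and then the distance from the new coordinate to its neighbour.

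**(M2)** Let $Q,R$ be markers, and suppose some copy of $R$ lies entirely to the right of some copy of $Q$. The union of such a pair at least possible distance is a marker, denoted $Q*R$. In any copy of $Q*R$, the gap between the two parts contains no copy of $R$.

Indeed, minimize the sum of the two functionals first, and then the distance between the parts. Iterated products are bracketed from the left.

**(M3)** If an interval $I$ contains a copy of a marker, then its leftmost and rightmost copies in $I$ are extreme in $w[I]$.

Indeed, after minimizing the marker's functional, minimize or maximize the first coordinate.

### 3.2 A window in which all small markers are frequent

Let $k=n-1$. Fix a small absolute constant $\varepsilon>0$, to be chosen at the end, and put
$$V=e^{\varepsilon\sqrt{\log k}},\qquad M=\lfloor k^{1/4}\rfloor,\qquad \Lambda=\frac{k}{16M^2},\qquad D=\lfloor\Lambda/3\rfloor.$$
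Throughout, $k$ is sufficiently large. In particular, $D\ge20M$ and $2D+M<k/2$.

Suppose, for a contradiction, that $U_{k+1}$ has a nontrivial identity $u=v$ of length
$$L\le Vk/4. \tag{2}$$
Fix a position $t$ where $u$ and $v$ differ. By Lemma 6, every extreme set $S$ of size at most $k$ avoids $t$. Let $I(S)$ be its gap containing $t$. Let $\Phi(S)$ be the number of distinct nonempty factors of length at most $M$ of $u[I(S)]$, plus the corresponding number for $v[I(S)]$.

We make two choices among extreme sets of size at most $k$.

First, let $S_0$ minimize $|I(S)|+V|S|$. Comparison with the empty set shows that the minimum is at most $Vk/4$. Hence $|S_0|\le k/4$.

Let $T$ be the leftmost occurrence of a factor of length at most $M$ in $u[I(S_0)]$ or in $v[I(S_0)]$. Then $S_0\cup T$ is extreme, so by minimality
$$|I(S_0\cup T)|\ge|I(S_0)|-VM.$$
Thus $T$ lies in the first or last $VM$ positions of $I(S_0)$. It follows that $\Phi(S_0)\le4VM^2$.

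Second, let $S_1$ minimize $|I(S)|+V|S|+\Lambda\Phi(S)$. Comparison with $S_0$ shows that the minimum is at most $Vk/2$. Hence $|S_1|\le k/2$.

Prefixes are extreme. So Lemmas 6 and 7 show that the distinct words $u[I(S_1)]$ and $v[I(S_1)]$ have length greater than $k/2$ and agree in their first $\lfloor k/2\rfloor$ letters. They cannot have respective periods $\pi,\pi'\le M$. If they did, then at their first disagreement $i$ we would have
$$u_i=u_{i-\pi}=v_{i-\pi}=v_{i-\pi-\pi'}=u_{i-\pi-\pi'}=u_{i-\pi'}=v_{i-\pi'}=v_i.$$

Let $w$ be one of these two words having **no period at most $M$**. From now on, markers and copies are taken in $w$.

If $T$ is extreme in $w$ and $|T|\le k/2$, then $t\notin T$. Write $J(T)=I(S_1\cup T)$. The minimality of $S_1$ gives:

**(W1)** $|J(T)|\ge|w|-V|T|$.

**(W2)** If $V|T|<\Lambda$, every factor of $w$ of length at most $M$ occurs in $w[J(T)]$.

Call the first $D$ positions and the last $D$ positions of $w$ the two *zones*. A marker $Q$ is *small* if $|Q|\le M/V$ and its span has length at most $D$. Let $\nu(Q)$ be the largest number of disjoint copies of $Q$, each lying in a zone, and put
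$$e(Q)=|Q|\,\nu(Q).$$

**Lemma 8.** A small marker $Q$ has span of length at most $V|Q|$. Some zone contains $\lfloor D/(V|Q|)\rfloor\ge2$ disjoint copies of $Q$. Consequently,
$$D/(2V)\le e(Q)\le2D.$$

*Proof.* Let $T$ be the leftmost copy of $Q$. By (W1), $|J(T)|>D$, so $J(T)$ is not inside the span of $T$. Applying (W1) again, the span has length at most $V|Q|\le M$.

Put $r=\lfloor D/(V|Q|)\rfloor$. Choose disjoint copies greedily from the left end, as long as they lie entirely to the left of $t$, stopping at $r$ copies. Their union is extreme by (M3) and Lemma 7. If we obtain $r$ copies, (W1) places them all in the left zone. The same argument applies from the right end.

Suppose both procedures give fewer than $r$ copies. The union $T$ of both collections is extreme, and $V|T|\le2D<\Lambda$. By (W2), $J(T)$ contains a copy of $Q$. Since both procedures stopped early, the span of every such copy contains $t$.

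Add the leftmost such copy to $T$. This gives an extreme set $T'$ with $V|T'|\le2D$ and $|J(T')|\le M$, contradicting (W1). ∎

### 3.3 Making markers rarer

Put $\eta=10^{-5}$.

**Lemma 9.** There is an absolute constant $C$ with the following property, where $B=CV^2\log^2k$. If $P$ is a small marker and $B|P|\le M/V$, then some small marker $Q$ satisfies
$$|Q|\le B|P|,\qquad e(Q)\le(1-\eta)e(P).$$

*Proof.* Suppose there is no such $Q$. Write $c=|P|$, $N=\nu(P)$ and $\sigma=Vc$. By Lemma 8, the span of $P$ has length at most $\sigma$.

Choose a set $E$ of $N$ positions meeting the span of every copy of $P$ that lies in a zone. The right endpoints of a greedy disjoint family form such a set. The *rank* of a position is the number of elements of $E$ strictly before it. The rank of a copy is the rank of its first position.

For $m\le B/2$, an *$m$-chain* is a small marker that contains $m$ disjoint copies of $P$ as subsets and has size at most $(1+\eta)mc$. By our supposition, every $m$-chain $Q$ satisfies
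$$\nu(Q)\ge(1-2\eta)N/m. \tag{3}$$
If $Q$ is an $m$-chain and $m+1\le B/2$, then $Q*P$ is an $(m+1)$-chain. Indeed, one zone contains two disjoint copies of $Q$, so $Q*P$ exists and has span of length at most $D$.

**Step 1: overlapping chains.** *Let $Q$ be an $m$-chain with $1000\le m\le B/4$. Put $m'=\lfloor4m/3\rfloor$, and extend $Q$ to the $m'$-chain $Q'=Q*P*\dots*P$. For each $\theta\in\{0,\frac12\}$ there are copies $A$ of $Q$ and $A'$ of $Q'$ in the zones, of ranks $\alpha$ and $\alpha'$, such that*
$$\theta m<\alpha-\alpha'<(\theta+0.4)m, \tag{4}$$
*and the span of $A'$ contains at most $1.4m$ elements of $E$.*

Take largest disjoint families of copies of $Q$ and of $Q'$ in the zones, with ranks $\alpha_i$ and $\alpha'_j$ respectively. The span of each of these copies of $Q$ contains at least $m$ elements of $E$. So the real intervals $[\alpha_i,\alpha_i+m)$ are disjoint subsets of $[0,N)$. By (3), they leave at most $2\eta N$ uncovered. The same holds for the intervals $[\alpha'_j,\alpha'_j+m')$.

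Lemma 8 gives $N\ge D/(2Vc)\ge DB/(2M)\ge10m$. Hence $[0,N)$ contains at least $N/(20m)$ disjoint intervals of length $10m$. In one of them, say $[a,a+10m)$, each family leaves at most $80\eta m<m/1000$ uncovered.

It follows that there is an arithmetic progression of difference $m$ whose terms in $[a+m,a+9m]$ each lie within $m/1000$ of some $\alpha_i$.

Consider the first four $\alpha'_j$ that are at least $a+2m$. They are less than $a+7.5m$, and consecutive ones differ by at most $1.4m$. So the spans of the first three corresponding copies each contain at most $1.4m$ elements of $E$. Their ranks are
$$\beta,\qquad \beta+4m/3,\qquad \beta+8m/3$$
for some $\beta$, up to errors of at most $m/1000+2$.

For these three values of $j$, the differences $\alpha_i-\alpha'_j$ therefore approximate, to within $m/100$, every term in $[0,m]$ of an arithmetic progression of difference $m/3$. Since $0.4>1/3+2/100$, one of these differences satisfies (4).

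**Step 2: chains with short gaps.** Call an interval *$P$-free* if it contains no copy of $P$. Let $Q_m=P*\dots*P$, with $m$ factors. Let $G(m)$ be the largest length of a gap between consecutive factors. Then $G$ is nondecreasing, and every $P$-free interval in the span of a copy of $Q_m$ has length at most $G(m)+2\sigma$.

For $1000\le m\le B/4$, apply Step 1 to $Q_m$ with $\theta=\frac12$. Call the part of the span of $A'$ after its initial copy of $Q_m$ the *tail*. Positions in the tail have ranks between $\alpha'+m$ and $\alpha'+1.4m$. Since
$$\alpha<\alpha'+0.9m\qquad\text{and}\qquad \alpha+m>\alpha'+1.5m,$$
the tail lies inside the span of $A$.

The new gaps between factors of $Q_{m'}$ lie in the tail, and they are $P$-free by (M2). Therefore
$$G(\lfloor4m/3\rfloor)\le G(m)+2\sigma.$$
Also, $G(1000)\le1000\sigma$ by Lemma 8.

Thus there is an absolute constant $C_1$, independent of $C$, for which $H=C_1\sigma\log k$ has the following properties for all $m\le B/4$:

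- $P$-free intervals in the span of any copy of $Q_m$ have length at most $H-1$;
- consecutive elements of $Q_m$ are at distance at most $H$.

**Step 3: a chain that determines its text.** Call a marker *rigid* if the spans of all its copies carry the same word, its *text*. We construct a rigid chain by a halving argument in the spirit of Vishkin's deterministic sampling [V].

Since $L\le k^2$, we can fix $m=\lceil C_2V\log^2k\rceil\ge1000$, with $C_2$ absolute, so that
$$H(\log_2L+1)\le\eta mc. \tag{5}$$
Choose $C$ so that $B\ge16Vm$.

The spans of the copies of $Q_m$ carry at most $L$ distinct words. If there is more than one, consider the first offset at which they disagree. Choose a letter that occurs there in at least one, and at most half, of these words.

In a copy having that letter, add all positions from the preceding element of the marker up to this offset. By (M1), the result is a marker. We have added at most $H$ positions, left the span unchanged, and at least halved the number of words.

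After at most $\log_2L$ repetitions we obtain a rigid marker $Q$ with
$$|Q|\le mc+H\log_2L.$$
By (5), it is an $m$-chain. Let $z$ be its text.

**Step 4: rigid chains are periodic.** *If $1000\le\ell\le B/4$, the text $z'$ of any rigid $\ell$-chain has a period less than $|z'|/2$.*

Step 1 with $\theta=0$ gives two copies of the chain in the zones whose ranks differ by a positive amount less than $0.4\ell$. Their spans overlap. Hence the distance $\pi$ between their starting positions is a period of $z'$.

The first $\pi$ positions of the earlier span contain fewer than $0.4\ell$ elements of $E$, and so fewer than $0.4\ell$ disjoint copies of $P$. If $|z'|\le2\pi$, the rest of $z'$ is a prefix of its first $\pi$ letters. Allowing for one copy across the boundary, $z'$ would contain fewer than $0.8\ell+1<\ell$ disjoint copies of $P$. This is impossible, so $\pi<|z'|/2$.

**Step 5: breaking the period.** By Step 4, the text $z$ from Step 3 has a period $\pi<|z|/2\le M$. The word $w$ does not have this period. So extending an occurrence of $z$ eventually breaks the period on the right or on the left. We treat the right. The other case is its mirror image, with copies of $P$ prepended instead of appended.

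Choose a shortest word $f$ such that $zf$ has period $\pi$, while for some letter $b$ the word $zfb$ occurs in $w$ and does not have period $\pi$. Then $|f|<\pi$, since otherwise we could delete the first $\pi$ letters. In particular, $f$ is a factor of $z$. By minimality, every occurrence of $z$ is followed by $f$, or by a prefix of $f$ and then the end of $w$.

Start with the copy of $Q$ at the beginning of an occurrence of $zfb$. Repeatedly append the leftmost copy of $P$ in the remaining part of $f$, while one exists. Each extension is an instance of (M2): all occurrences of $z$ have the continuation just described, so no other copy of the current marker is followed by a nearer copy of $P$.

The part of $f$ that remains is a $P$-free factor of $z$. It has length at most $H-1$. Append all its positions, and the position of $b$, using (M1).

The result is a rigid marker $R$ with text $zfb$. Let $\ell\ge m$ be the total number of copies of $P$ used to build it. By (5), $|R|\le(1+\eta)\ell c$. Moreover, by Lemma 8,
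$$\ell c\le|R|\le|zfb|\le2|z|\le\min(4Vmc,\,2M).$$
So $R$ is small, and it is an $\ell$-chain with $\ell\le4Vm\le B/4$.

By Step 4, the word $z'=zfb$ has a period $\pi'<|z'|/2$. Put $j=|z'|$, so that $j>\pi+\pi'$. Then
$$z'_j=z'_{j-\pi'}=z'_{j-\pi'-\pi}=z'_{j-\pi}.$$
Thus $b$ does not break the period $\pi$, a contradiction. ∎

**Proof of Theorem 2.** Put $j=\lfloor\eta^{-1}\log(4V)\rfloor+1$. For large $k$ we have $B\le V^3$, and hence
$$\log(VB^j)\le\big(3\varepsilon^2/\eta+o(1)\big)\log k.$$
Choose $\varepsilon$ with $3\varepsilon^2/\eta<1/4$. Then $B^j\le M/V$ for large $k$.

Starting from a singleton, we may therefore apply Lemma 9 $j$ times. We obtain a small marker $Q$ with
$$e(Q)\le2D(1-\eta)^j<D/(2V),$$
contradicting Lemma 8. So (2) is impossible, and
$$\lambda(k+1)>\tfrac14\,k\,e^{\varepsilon\sqrt{\log k}}$$
for all large $k$. The theorem follows with any $c<\varepsilon$. ∎

## 4. Full tropical matrices

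For $A\in M_n$, let $\operatorname{per}A=\max_{\tau\in S_n}\sum_iA_{i,\tau(i)}$. Call $A$ *nonsingular* if this maximum is finite and attained by a unique permutation $\tau_A$. We use two known facts, for $n\ge2$.

**(F1)** If $AB$ is nonsingular, then so are $A$ and $B$. In that case $\operatorname{per}(AB)=\operatorname{per}A+\operatorname{per}B$ and $\tau_{AB}=\tau_B\circ\tau_A$. See [IM, §1.2] and the references there.

**(F2)** If $A$ is singular and $t\ge(n-1)^2+1$, then $A^t$ is the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix. This follows from the theorem of [IM] that, for such $t$, the factor rank of $A^t$ is at most the tropical rank of $A$.

For nonsingular $A$, let $\widehat A$ be the monomial matrix that keeps the entries $(i,\tau_A(i))$ and has $-\infty$ elsewhere. If $AB$ is nonsingular, then
$$\widehat{AB}=\widehat A\,\widehat B. \tag{6}$$
Indeed, by (F1) both sides have the same permutation and the same sum of finite entries, and the left side is entrywise at least the right.

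The construction in [IM] uses powers with exponent $\operatorname{lcm}(1,\dots,n)$. The next lemma avoids them.

**Lemma 10.** For $n\ge2$ there are distinct words $q,r$ in $a,b$, of equal length at most $n^{O(1)}s(n)$, with the following property. If $A,B\in M_n$ and $(qr)(A,B)$ is nonsingular, then $q(A,B)=r(A,B)$.

*Proof.* Let $w_1=w_2$ be an identity realizing $s(n)$.

For a binary word of length $\ell=10n^3$, record the number of occurrences of $a$ in each residue class of positions, for every modulus at most $n$. There are at most $(\ell+1)^{n^2}<2^\ell$ records. So two distinct words $f,g$ have the same record.

These words take equal values on any two monomial matrices with the same permutation. Indeed, in a given row, the contribution of a letter depends only on that letter and on its position modulo the length of the relevant cycle.

Put $x=f(w_1,w_2)$, $y=g(w_1,w_2)$ and $K=n^3$, and define
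$$q=(yx^K)^K\,x\,(x^Ky)^K,\qquad r=(yx^K)^K\,y\,(x^Ky)^K.$$
These words are distinct and have the required length.

Suppose the value of $qr$ is nonsingular. By (F1), so is the value of every factor. Let $X,Y$ be the values of $x,y$. By (6) and the choice of $w_1,w_2,f,g$, we have $\widehat X=\widehat Y$. Call their common permutation $\tau$.

Now regard $x,y$ as letters. Call a step $i\to\tau(i)$ *ordinary*, and any other step *exceptional*. The weight of an ordinary step does not depend on its label.

*Claim.* Let $z$ be a factor of $qr$, as a word in $x,y$, with period $p$. Every finite entry of $z(X,Y)$ is attained by a walk whose exceptional steps all lie among its first $Kp$ or last $Kp$ steps.

Choose an optimal walk with as few exceptional steps as possible. At each time, it lies on exactly one of the $n$ trajectories $(\tau^j(i))_{j\ge0}$. Each exceptional step changes the trajectory.

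By (6), following a trajectory is optimal between any two of its points. So the chosen walk never returns to a trajectory it has left. It therefore has at most $n-1$ exceptional steps.

These steps divide the walk into stretches, possibly empty, each running along a cycle of $\tau$. Fix a stretch whose cycle has greatest mean weight, and let $\ell_0$ be the length of that cycle.

Suppose another stretch, on a cycle of length $\ell_1$, has at least $p\ell_0\ell_1$ steps. Remove that many steps from it and add the same number to the fixed stretch. We remove and add whole cycles, so the result is a walk with the same endpoints. Exceptional steps shift by multiples of $p$, so they keep their labels. The weight does not decrease.

After repeating this, every other stretch has fewer than $pn^2$ steps. This proves the claim.

Apply the claim to $x^{2K+1}$ with $p=1$. The middle step can be taken ordinary, so $X^{2K+1}\le X^KYX^K$ entrywise. Hence $q(A,B)\le r(A,B)$.

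Next apply it to $r=(yx^K)^{2K}y$ with $p=K+1$. Again the middle step can be taken ordinary, so $r(A,B)\le q(A,B)$. ∎

**Proof of Theorem 3.** We use Shitov's induction, as in [IM], starting from $ab=ba$ in $M_1$.

Let $u=v$ be a nontrivial two-letter identity of $M_{n-1}$ with $|u|=|v|$. Take $q,r$ from Lemma 10 and put $P=(qr)^{n^2}$. We claim that
$$u(Pq,Pr)\,P=v(Pq,Pr)\,P \tag{7}$$
holds in $M_n$. This identity is nontrivial because $Pq$ and $Pr$ are distinct words of equal length.

Evaluate all words at $A,B\in M_n$. If $qr$ is nonsingular, then $Pq=Pr$, and (7) follows from $|u|=|v|$.

Otherwise (F2) gives $P=P_1P_2$ with inner dimension $n-1$. Then
$$u(Pq,Pr)\,P=P_1\,u(P_2qP_1,\,P_2rP_1)\,P_2,$$
and likewise for $v$. The arguments on the right lie in $M_{n-1}$, so (7) holds in this case too.

The two sides of (7) have equal length, at most $n^{O(1)}s(n)|u|$. Induction gives the product bound. The estimate of [XR] then gives $\exp(O(n^2/\log n))$. ∎

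## References

[A] T. Aird, *Semigroup identities and varieties of plactic monoids*, arXiv:2304.12131.

[C] A. J. Cain, G. Klein, Ł. Kubat, A. Malheiro and J. Okniński, *A note on identities in plactic monoids and monoids of upper-triangular tropical matrices*, arXiv:1705.04596.

[DJK] L. Daviaud, M. Johnson and M. Kambites, *Identities in upper triangular tropical matrix semigroups and the bicyclic monoid*, arXiv:1612.04219.

[I] Z. Izhakian, *Semigroup identities in the monoid of triangular tropical matrices*, Semigroup Forum 88 (2014), arXiv:1305.3903; erratum, Semigroup Forum 92 (2016).

[IM] Z. Izhakian and G. Merlet, *Semigroup identities of tropical matrices through matrix ranks*, arXiv:1806.11028.

[JK] M. Johnson and M. Kambites, *Tropical representations and identities of plactic monoids*, arXiv:1906.03991.

[JT] M. Johnson and N. M. Tran, *Geometry and algorithms for upper triangular tropical matrix identities*, arXiv:1806.01835.

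[O] J. Okniński, *Identities of the semigroup of upper triangular tropical matrices*, Comm. Algebra 43 (2015).

[T] M. Taylor, *On upper triangular tropical matrix semigroups, tropical matrix identities and T-modules*, PhD thesis, University of Manchester, 2017.

[V] U. Vishkin, *Deterministic sampling—a new technique for fast pattern matching*, SIAM J. Comput. 20 (1991).

[XR] C. Xu and K. Regan, *An improved lower bound for separating words by permutation automata*, arXiv:2610.11098.
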